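\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\tfnp}{\mathsf{TFNP}}
\newcommand{\pwpp}{\mathsf{PWPP}}
\newcommand{\ppp}{\mathsf{PPP}}
\newcommand{\ppa}{\mathsf{PPA}}
\newcommand{\ppad}{\mathsf{PPAD}}
\newcommand{\ppads}{\mathsf{PPADS}}
\newcommand{\pls}{\mathsf{PLS}}

\title{New separations of collision finding from total search classes
relative to a random oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove three results, each of which is used for the next one.
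\begin{enumerate}
\item If a narrow CNF is satisfied by a noticeable fraction of all assignments,
then its satisfying assignments support a nonzero word of the tensor power of any
linear code whose rate is close enough to $1$.
\item The weak pigeonhole principle remains hard for polynomial calculus over
every field, and for unary Sherali--Adams, when any such CNF is added to its
axioms.
\item Relative to a random oracle, $\pwpp$ is contained in none of $\ppad$,
$\ppads$, $\ppa$ and $\ppa_p$ for prime $p$, even under Turing reductions. Such a
separation was previously known only from $\pls$. This settles, for $\pwpp$
against these classes, a problem left open by Fleming et al.\ (2026).
\end{enumerate}
\end{abstract}

\section{Introduction}
Total $\mathsf{NP}$ search problems are classified by the combinatorial principle
that guarantees a solution \cite{jpy88,pa94}. Parity arguments give the classes
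$\ppa$, $\ppad$ and $\ppads$, local search gives $\pls$, and the weak pigeonhole
principle gives $\pwpp$ \cite{je16}. The complete problem of $\pwpp$ is to find a
collision in a compressing function. A relativizing reduction between two such
classes yields a propositional proof of low degree, so degree lower bounds produce
oracles that separate them \cite{bceip98,gh24}. A \emph{random} oracle is harder
to handle. The reduction may now fail on a constant fraction of the oracles, and
the corresponding proof may use any local axioms that are true for the others.
Fleming et al.\ \cite{fl26} obtained the first separations between these classes
in the random oracle model, by showing that neither $\pwpp$ nor $\ppa$ reduces to
$\pls$. They left the other pairs of classes open. Their results are lower bounds
for resolution with such extra axioms. To separate a class from $\ppa$, $\ppad$
or $\ppads$, one needs the same kind of bound for an algebraic or semialgebraic
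proof system.

We prove these bounds for the weak pigeonhole principle. Section \ref{s:code}
contains the main tool, a dimension count which finds a tensor codeword supported
on the assignments that satisfy the extra axioms. In section \ref{s:lower} we
choose codes in which each symbol can be recovered from several disjoint sets of
positions. Two pigeons in the same hole can then be moved apart, in a linear
sense, without leaving the support of the codeword. This gives lower bounds for
polynomial calculus and for unary Sherali--Adams. In section \ref{s:oracle} we
conclude that an efficient reduction to any of the parity classes finds a
collision in only an exponentially small fraction of all functions. Together
with \cite{fl26}, this shows that $\ppp$ is the only one of the five classical
classes $\pls$, $\ppa$, $\ppad$, $\ppads$, $\ppp$ that contains $\pwpp$ relative
to a random oracle.

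\section{Preliminaries}
Throughout, $[m]$ is the set of \emph{pigeons}, $Y=\{0,1\}^n$ is the set of
\emph{holes}, and $N=2^n$. The main case is $m=2N$, but our bounds hold for every
$m\geq2$. For $G\subseteq Y^m$ we write $\Pr[G]=|G|/N^m$. We put
$H_m=\sum_{i=1}^m 1/i$.

\subsection{Terms and collisions}
A \emph{term} is a partial function $t$ from $[m]$ to $Y$, and its \emph{size}
$|t|$ is the size of its domain. We write $[t]$ for the indicator function of
$\{h\in Y^m:t\subseteq h\}$, and we put $[t\cup t']=0$ if $t$ and $t'$ disagree
somewhere. A \emph{collision term} is a term that is not injective. Over a given
field, $W_w$ is the linear span of the functions $[t]$ with $|t|\leq w$. The
assignment $h^{x\to y}$ is obtained from $h$ by giving $x$ the value $y$. We use
the same notation for alphabets other than $Y$.

\begin{definition}
A set $G\subseteq Y^m$ is a \emph{$w$-CNF set} iff there is a set $B$ of terms of
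size at most $w$ such that $G$ consists of the $h$ that extend no member of $B$.
\end{definition}

There is no bound on the number of terms in $B$. Our decision trees query values
$h(x)$, each at most once on a path. We identify a leaf with the term that
records the answers leading to it. The indicators of the leaves of a tree sum
to $1$.

\subsection{Subclasses of $\tfnp$}
We use the standard complete problems of the classes
\cite{jpy88,bceip98,gksz20}, in the form in which the instance depends on an
unknown $h\in Y^m$.

\begin{definition}
An \emph{instance of cost $a\geq1$} consists of a nonempty set $V$ with
$|V|\leq2^a$ and a decision tree $T_v$ of depth at most $a$ for every $v\in V$.
It is of one of the following types.
\begin{enumerate}
\item $\pls$. The tree $T_v$ outputs an integer $\pi(v)$ and a vertex $s(v)$. A
solution is a vertex $v$ with $\pi(s(v))\leq\pi(v)$.
\item $\ppa_p$, for a prime $p$ that does not divide $|V|$. The tree $T_v$ outputs
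a set $e(v)\subseteq V$. The vertex $v$ is matched iff $|e(v)|=p$, $v\in e(v)$,
and $e(v')=e(v)$ for all $v'\in e(v)$. A solution is an unmatched vertex. The
class $\ppa$ is $\ppa_2$.
\item $\ppads$. There is a distinguished vertex $v_0$, and $T_v$ outputs two
vertices $s(v)$ and $r(v)$. There is an edge from $v$ to $v'\neq v$ iff $s(v)=v'$
and $r(v')=v$. A source has an outgoing edge and no incoming edge, and a sink has
an incoming edge and no outgoing edge. Every sink is a solution, and so is $v_0$
if it is not a source.
\end{enumerate}
\end{definition}

Every instance has a solution for every $h$. Whether $v$ is a solution is decided
by running $T_v$ and the trees of the vertices that it names. We call the
resulting tree the \emph{verification tree} of $v$. Its depth is at most $2a$,
$pa$ and $3a$ in the three cases. Figure \ref{fig} shows the relativizing
inclusions that we will use.

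\begin{figure}[h]
\[\xymatrix@C=9mm@R=6mm{
\ppa && \ppp & \\
& \ppads\ar[ur] && \pwpp\ar[ul] \\
\ppad\ar[uu]\ar[ur] &&&
}\]
\caption{Inclusions between the classes}
\label{fig}
\end{figure}

\begin{definition}\label{d:red}
A \emph{reduction} is a deterministic adaptive procedure, of unlimited
computational power, that has two kinds of steps.
\begin{enumerate}
\item A \emph{query} names a pigeon $x$ and receives $h(x)$. It has cost $1$.
\item A \emph{call} names an instance and receives one of its solutions under $h$.
Its cost is the cost of the instance.
\end{enumerate}
At the end it outputs two pigeons $x\neq x'$. The reduction has \emph{cost} $w$
iff the total cost of every run is at most $w$. It \emph{succeeds on $h$} iff
$h(x)=h(x')$ in every run on $h$, whichever solutions are returned.
\end{definition}

The closest earlier result is the following. The reductions in it are called
public, because their only randomness is the oracle and the solutions may be
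chosen with full knowledge of the reduction, as in definition \ref{d:red}.

\begin{theorem}[\cite{fl26}]\label{t:fl}
In the random oracle model there is no efficient public reduction from a
$\pwpp$-complete problem, or from a $\ppa$-complete problem, to a $\pls$-complete
problem.
\end{theorem}

Kiselev \cite{ki26} showed that black-box separations of $\ppp$, $\ppad$, $\ppa$
and $t$-$\ppp$ from other classes extend to randomized reductions. This list does
not include $\pwpp$, and, as noted in \cite{fl26}, these results do not give
separations relative to a random oracle. Our proofs use neither paper.

\subsection{Refutations on a set}
Adding a CNF to the axioms of a proof amounts to restricting all lines of the
proof to the set of its satisfying assignments. We define polynomial calculus
\cite{cei96} and unary Sherali--Adams \cite{gh24} in this semantic way. In both
cases the statement to be refuted is that $h$ is injective.

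\begin{definition}
Let $\F$ be a field and $G\subseteq Y^m$. A \emph{polynomial calculus derivation
of width $w$ on $G$} is a sequence of functions $G\to\F$. Each of them is the
restriction of a member of $W_w$, and each of them is one of the following:
\begin{enumerate}
\item $[t]$, for a collision term $t$ of size at most $w$,
\item a linear combination, possibly empty, of earlier lines,
\item $uf$, where $f$ is an earlier line and $u(h)$ depends on only one value
$h(x)$.
\end{enumerate}
It is a \emph{refutation} iff its last line is the constant $1$.
\end{definition}

\begin{definition}
A \emph{unary Sherali--Adams refutation of width $w$ on $G$} is an identity
\[
1+\sum_{i}[t_i]=\sum_{j}\pm[s_j]
\]
between real functions on $G$, in which all terms have size at most $w$ and every
$s_j$ is a collision term. Terms may be repeated. Its \emph{length} is the total
number of summands, including the $1$.
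\end{definition}

For $G=Y^m$, lower bounds for the pigeonhole principle in these systems are
classical \cite{ra98,dmr09}. Resolution with extra axioms that are true with high
probability is the system \emph{random resolution} of \cite{bkt14}. Pudl\'ak and
Thapen \cite{pt19} proved lower bounds for it, including one for $N+1$ pigeons.

Some hypothesis on the form of $G$ is necessary. Let $m>N$, and let
$f_1,\dots,f_k$ be independent random sums over $\F_2$ of collision terms of size
$2$. As in \cite{ra87}, the function $1-\prod_i(1-f_i)$ equals $1$ at each $h$
with probability $1-2^{-k}$. It is a sum of collision terms of size at most $2k$.
So there is a refutation of width $2k$ on some set of measure at least $1-2^{-k}$.
We will show that such a set cannot be a narrow CNF set.

\section{Codewords supported on a CNF set}\label{s:code}
Let $C\subseteq\F^Y$ be a linear subspace of dimension $d$. A function
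$c:Y^m\to\F$ is \emph{in $C$ along $x$} iff, for every $h$, the function
$y\mapsto c(h^{x\to y})$ belongs to $C$. The tensor power $C^{\otimes m}$ consists
of the functions that are in $C$ along every $x\in[m]$. Its dimension is $d^m$.
For $G\subseteq Y^m$ define
\[
K(G)=\{c\in C^{\otimes m}: c(h)=0\text{ for all }h\notin G\},
\qquad \kappa(G)=\frac{\dim K(G)}{d^m}.
\]
Counting equations says nothing about $K(G)$, because $N^m$ will be exponentially
larger than $d^m$. The next theorem shows that $\kappa(G)$ is nevertheless almost
as large as $\Pr[G]$ when $G$ is a narrow CNF set. The idea of treating relative
dimension as a probability appears in the quantum local lemma of \cite{aks12}.

\begin{theorem}\label{t:dim}
Let $d=(1-\eta)N\geq1$. For every $w$-CNF set $G\subseteq Y^m$,
\[
\kappa(G)\geq\Pr[G]-\eta wH_m .
\]
\end{theorem}

\begin{proof}
We use induction on $m$, starting from $m=0$, where $\kappa(G)=\Pr[G]\in\{0,1\}$.
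Let $m\geq1$, and let $B$ be a set of terms that defines $G$.

First we choose a pigeon. The space $K(G)$ is cut out of $C^{\otimes m}$ by
$D\leq d^m$ linearly independent equations of the form $c(h)=0$ with $h\notin G$.
Label each of these equations with a term of $B$ that its $h$ extends. Some pigeon
$x$ occurs in at most $wD/m$ of the labels.

Let $G_*\subseteq Y^{[m]\setminus\{x\}}$ be the set defined by the terms of $B$
that do not mention $x$. For $y\in Y$ let $G_y\subseteq G_*$ be the set of
assignments that lie in $G$ when they are extended by $x\mapsto y$. Every $G_y$ is
a $w$-CNF set. The members of $C\otimes K(G_*)$, with the factor $C$ in coordinate
$x$, satisfy all the chosen equations whose labels do not mention $x$. Hence
$d\dim K(G_*)\leq\dim K(G)+wD/m$, and so
\begin{equation}\label{e:infl}
\kappa(G_*)-\kappa(G)\leq w/m .
\end{equation}

Next, $K(G)$ is the kernel of the linear map
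\[
C\otimes K(G_*)\longrightarrow\bigoplus_{y\in Y}K(G_*)/K(G_y)
\]
that sends a word to the classes of its $N$ restrictions $x\mapsto y$. Therefore
\[
\dim K(G)\geq\sum_{y\in Y}\dim K(G_y)-(N-d)\dim K(G_*).
\]
Dividing by $Nd^{m-1}$ gives
$(1-\eta)\kappa(G)\geq\Ex_y\,\kappa(G_y)-\eta\kappa(G_*)$, where $y$ is uniform.
By \eqref{e:infl} and the induction hypothesis,
\[
\kappa(G)\geq\Ex_y\,\kappa(G_y)-\frac{\eta w}{m}
\geq\Ex_y\Pr[G_y]-\eta wH_{m-1}-\frac{\eta w}{m}
=\Pr[G]-\eta wH_m.\qedhere
\]
\end{proof}

\section{Lower bounds for the weak pigeonhole principle}\label{s:lower}

\subsection{On polynomial calculus}
A single nonzero word of $K(G)$ will let us translate a refutation on $G$ into a
refutation of a simple constraint system that has no extra axioms. We treat such
systems first.

Let $A$ be a finite alphabet with $0\in A$. A \emph{conflict relation} is a
symmetric relation between pairs $(x,a)$ and $(x',a')$ in $[m]\times A$ with
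$x\neq x'$. It is \emph{sparse} iff for every $(x,a)$ and every $x'$ there are at
most two $a'$ such that $(x,a)$ conflicts with $(x',a')$. A term over $A$ is
\emph{conflicting} iff it contains two pairs in conflict, and \emph{valid}
otherwise. Let $J_e$ be the space of functions $A^m\to\F$ spanned by the
conflicting terms of size at most $e$. The next lemma is an algebraic relative of
the shellability of chessboard complexes \cite{zi94}.

\begin{lemma}\label{l:fall}
Suppose that the conflict relation is sparse, $e\geq1$ and $|A|\geq(2e-1)^2$. Then
$J_e\cap W_{e-1}=J_{e-1}$.
\end{lemma}

\begin{proof}
Only the inclusion from left to right needs a proof. Let $f\in J_e\cap W_{e-1}$.
Write $f=f'+\sum_{|S|=e}f_S$, where $f'\in J_{e-1}$ and $f_S$ is a combination of
conflicting terms with domain $S$. We fix $S$ and show that $f_S\in J_{e-1}$.

Let $Z_x$ be the operator that substitutes $0$ for the variable $x$. The operator
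$\Delta=\prod_{x\in S}(I-Z_x)$ annihilates every term whose domain does not
contain $S$. So $\Delta f_S=\Delta f=0$. Expanding the product shows that $f_S$ is
a combination of terms whose domains are proper subsets of $S$. From now on, all
terms have their domain inside $S$.

Choose sets $A_x\subseteq A$ of size $2e-1$, for $x\in S$, such that there are no
conflicts among the pairs $(x,a)$ with $a\in A_x$. This can be done greedily,
because the earlier choices exclude at most $2(e-1)(2e-1)$ values of the next
variable. For a valid term $\rho$, let $\rho^\circ$ be its restriction to those
$x$ with $\rho(x)\notin A_x$. For $x\in S$ outside the domain of $\rho^\circ$, the
\emph{default value} of $x$ is the least $a\in A_x$ such that $(x,a)$ conflicts
with no pair of $\rho^\circ$. It exists because $\rho^\circ$ excludes at most
$2(e-1)$ values, and it depends only on $x$ and $\rho^\circ$. Call a valid term
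\emph{standard} iff it gives no variable its default value.

If $\rho$ is valid and $\rho(x)$ is the default value of $x$, we rewrite
\[
[\rho]=[\rho-x]-\sum_{a\neq\rho(x)}[\rho^{x\to a}],
\]
where $\rho-x$ is $\rho$ with $x$ removed from its domain. Each term on the right
is conflicting, or has a larger part $\rho^\circ$, or has the same $\rho^\circ$
and fewer default values. So the rewriting terminates. It follows that every term
is a combination of standard and conflicting terms of at most the same size.

In particular, the standard terms span the space of functions on the valid total
assignments to $S$. Filling in the default values is a bijection from the standard
terms to these assignments, and its inverse erases the default values. Hence the
standard terms form a basis of that space.

Since $f_S$ is a combination of terms of size less than $e$, we can write
$f_S=g+g'$, where $g\in J_{e-1}$ is a combination of conflicting terms and $g'$ is
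a combination of standard terms. Both $f_S$ and $g$ vanish on the valid total
assignments to $S$. So all coefficients of $g'$ are zero, and $f_S=g$.
\end{proof}

The code in the next proof has parity checks along lines that form no triangles.
This is a known way to obtain batch codes \cite{ikos04,rsdg16}. As in \cite{ra98},
the lower bound comes from a linear space that contains the axioms, is closed
under the rules, and does not contain $1$.

\begin{theorem}\label{t:pc}
Let $\F$ be any field, let $w\geq2$, and let $G\subseteq Y^m$ be a $w$-CNF set. If
there is a polynomial calculus refutation of width $w$ on $G$, then
\[
\Pr[G]\leq\frac{24\,w^3H_m}{N^{1/3}} .
\]
\end{theorem}

\begin{proof}
Suppose that $\Pr[G]$ exceeds this bound. In particular $N^{1/3}>24w^3$.

\medskip\noindent\emph{The code.}
Let $q$ be the least power of two with $q^3\geq N$, so $q<2N^{1/3}$. Identify $Y$
with a subset of $\F_q^3$. The field $\F_q$ only supplies the geometry and is
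unrelated to $\F$. Put $k=4w^2+4w$, so that $k\leq6w^2\leq q$, and put
$A=\{0,1,\dots,k\}$. Then $|A|=(2w+1)^2$. Fix $k$ distinct directions of the form
$(1,z,z^2)$ with $z\in\F_q$. Any three of them are linearly independent. For
$1\leq a\leq k$ let $\ell_a(y)$ be the line through $y$ in the $a$-th direction.

Let $C$ consist of the functions $Y\to\F$ whose sum over $\ell\cap Y$ is zero for
every line $\ell$ in one of these directions. There are $kq^2$ such lines, so
$\dim C=(1-\eta)N$ with $\eta\leq kq^2/N\leq24w^2/N^{1/3}<1$. By theorem
\ref{t:dim} there is a nonzero $c\in K(G)$. We fix it. For a function $f$ on $G$,
the product $fc$ is extended by zero to $Y^m$.

\medskip\noindent\emph{The conflicts.}
Put $R(y,0)=\{y\}$, and $R(y,a)=(\ell_a(y)\cap Y)\setminus\{y\}$ for $a\geq1$. Put
$\varepsilon_0=1$, and $\varepsilon_a=-1$ for $a\geq1$. Every $\gamma\in C$
satisfies
\begin{equation}\label{e:repair}
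\gamma(y)=\varepsilon_a\sum_{y'\in R(y,a)}\gamma(y')
\qquad\text{for all }y\in Y\text{ and }a\in A.
\end{equation}
For each $h\in Y^m$ define a conflict relation as follows: for $x\neq x'$, the
pair $(x,a)$ conflicts with $(x',a')$ iff $R(h(x),a)$ meets $R(h(x'),a')$.

This relation is sparse. To see it, fix $y$, $a$ and $y'$, and count the $a'$ for
which $R(y',a')$ meets $R(y,a)$.
\begin{itemize}
\item If $a=0$, there is at most one, since the sets $R(y',a')$ are pairwise
disjoint.
\item If $a\geq1$ and $y'\in\ell_a(y)$, then only $a'=0$ and $a'=a$ are possible.
\item If $a\geq1$ and $y'\notin\ell_a(y)$, then $a'\notin\{0,a\}$. Two such values
would put three of our directions in the plane through $\ell_a(y)$ and $y'$, which
is impossible.
\end{itemize}
Write $J_e(h)$ for the spaces $J_e$ of this relation. Lemma \ref{l:fall} applies
to all $e\leq w+1$, and $J_0(h)=0$. Hence
\begin{equation}\label{e:nofall}
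J_{w+1}(h)\cap W_w=J_w(h)\qquad\text{and}\qquad 1\notin J_w(h).
\end{equation}

\medskip\noindent\emph{The translation.}
For $h\in Y^m$ and $F:Y^m\to\F$ define $\Dec_hF:A^m\to\F$ by
\[
(\Dec_hF)(j)=\Big(\prod_{x}\varepsilon_{j(x)}\Big)
\sum_{g\,\in\,\prod_xR(h(x),j(x))}F(g).
\]
If $F$ is in $C$ along $x$, then by \eqref{e:repair} this value does not depend on
$j(x)$. For a term $t$ with domain $S$, the function $[t]c$ is in $C$ along every
$x\notin S$. So $\Dec_h([t]c)$ depends only on the variables in $S$. By linearity,
\begin{equation}\label{e:width}
\Dec_h(fc)\in W_w\quad\text{for every line $f$ of the refutation.}
\end{equation}
We prove by induction on the refutation that every line $f$ satisfies
\begin{equation}\label{e:inv}
\Dec_h(fc)\in J_w(h)\quad\text{for all }h\in Y^m.
\end{equation}
\begin{enumerate}
\item Let $f=[t]$, where $t(x)=t(x')=y$ and $x\neq x'$. If $\Dec_h(fc)$ is nonzero
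at $j$, then $y$ lies in both $R(h(x),j(x))$ and $R(h(x'),j(x'))$. So
$\Dec_h(fc)$ is a function of the variables in the domain of $t$ that vanishes on
all valid assignments to them. Hence it lies in $J_w(h)$.
\item Linear combinations preserve \eqref{e:inv}.
\item Suppose that $f$ satisfies \eqref{e:inv} and the next line is $uf$, where
$u$ is a function of the value of pigeon $x$. Separating the sum over $g(x)$ gives
\[
\Dec_h(ufc)(j)=\sum_{a\in A}\ \sum_{y\in R(h(x),a)}
\varepsilon_a\,u(y)\,[j(x)=a]\,\Dec_{h^{x\to y}}(fc)(j^{x\to0}).
\]
Fix $a$ and $y\in R(h(x),a)$. By induction, $\Dec_{h^{x\to y}}(fc)$ is a
combination of terms $\sigma$ of size at most $w$ that are conflicting for
$h^{x\to y}$. For such a $\sigma$, the function
$j\mapsto[j(x)=a]\cdot[\sigma](j^{x\to0})$ is zero if $\sigma$ gives $x$ a nonzero
value. Otherwise it equals $[\sigma^{x\to a}]$. This term has size at most $w+1$,
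and it is conflicting for $h$ because $R(y,0)\subseteq R(h(x),a)$. So
$\Dec_h(ufc)\in J_{w+1}(h)$. By \eqref{e:width} and \eqref{e:nofall} it lies in
$J_w(h)$.
\end{enumerate}
The last line is $f=1$, and $\Dec_hc$ is the constant $c(h)$. For an $h$ with
$c(h)\neq0$, statement \eqref{e:inv} now contradicts \eqref{e:nofall}.
\end{proof}

Theorem \ref{t:pc} also gives a size lower bound in which the extra axioms may
have any width. The bit pigeonhole principle $\mathrm{BPHP}^m_N$ has the $mn$ bits
of $h$ as its variables, and one clause forbidding each collision term of size
$2$. The system PCR \cite{abrw02} is polynomial calculus with a variable for each
literal, so that a clause is written as one monomial.

\begin{corollary}\label{c:size}
Let $\Phi$ be any CNF in these variables that is satisfied by at least half of all
assignments. If $\mathrm{BPHP}^m_N\wedge\Phi$ has a PCR refutation with $s$
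monomials over some field, then
\[
(\log_2s+3)^3\geq\frac{N^{1/3}}{96H_m}.
\]
\end{corollary}

\begin{proof}
Put $w=\lceil\log_2s\rceil+2$. For each monomial of the refutation that mentions
more than $w$ pigeons, keep only the literals of its first $w$ pigeons. Each
shortened monomial is nonzero with probability at most $2^{-w}$. Let $G$ be the
set of $h$ at which all shortened monomials vanish and all clauses of $\Phi$ that
mention at most $w$ pigeons are true. This is a $w$-CNF set, and
$\Pr[G]\geq1/2-s2^{-w}\geq1/4$. On $G$, every line agrees with a member of $W_w$,
and the monomial of every clause of $\Phi$ used in the refutation is zero. So we
have a refutation of width $w$ on $G$, and theorem \ref{t:pc} applies.
\end{proof}

By averaging, the same bound holds when $\Phi$ is drawn from a distribution under
which each assignment satisfies it with probability at least $1/2$. This is the
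analogue of random resolution for PCR.

\subsection{On Sherali--Adams}
Here we need a linear functional that is nearly zero on collision terms and
nearly nonnegative on the others. One codeword gives no control over signs, so we
average over an orthonormal basis of a real space $K(G')$, for a suitable
$G'\subseteq G$.

Regard $Y$ as $\F_2^n$ and put $q=2^{\lfloor n/3\rfloor}$. Fix two subspaces
$U,U'\subseteq Y$ of size $q$ with $U\cap U'=\{0\}$. Let
$\alpha_1,\dots,\alpha_r$ be independent uniformly random invertible linear maps
of $Y$. For $S\subseteq[m]$ define operators on the functions $F:Y^S\to\R$ by
\[
(T_i^SF)(h)=F(h)-\frac1{w^2}
\sum_{\substack{x<x'\text{ in }S\\ h(x)=h(x')}}\
\sum_{\substack{u\in\alpha_iU\\ u'\in\alpha_iU'}}F(h+ue_x+u'e_{x'}),
\qquad M^S=T_r^S\cdots T_1^S .
\]
Here $h+ue_x$ is $h$ with $u$ added to the value of $x$. For a term $t$ with
domain $S$, let $\delta_t$ be the indicator of the point $t\in Y^S$. The next
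lemma says that $M^S$ almost fixes the injective points and almost annihilates
the others.

\begin{lemma}\label{l:op}
Suppose that $w^2\leq N^{1/3}$. Let $t$ be a term with domain $S$, where
$|S|\leq w$.
\begin{enumerate}
\item If $t$ is a collision term, then $\Ex\|M^S\delta_t\|_1\leq e^{-r/(2w^2)}$.
\item If $t$ is injective, then
$\Ex\|M^S\delta_t-\delta_t\|_1\leq w^2N^{-1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the contribution of a pair $x<x'$ to $T_i^S\delta_t$. It is nonzero at
$h$ only if $h$ agrees with $t$ outside $\{x,x'\}$ and
$h(x)=h(x')=t(x)+u=t(x')+u'$. This requires $u+u'=t(x)+t(x')$, which has at most
one solution $(u,u')\in\alpha_iU\times\alpha_iU'$.

If $t(x)=t(x')$, the solution is $(0,0)$ and the pair contributes
$-w^{-2}\delta_t$. If $t(x)\neq t(x')$, a solution exists with probability
$(q^2-1)/(N-1)\leq N^{-1/3}$. In that case the pair contributes $-w^{-2}\delta_h$
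for one non-injective $h$. There are at most $w^2/2$ pairs. So if $\nu$ of them
collide in $t$, then
\[
T_i^S\delta_t=(1-\nu/w^2)\,\delta_t+E_{i,t},
\qquad \Ex\|E_{i,t}\|_1\leq\tfrac12N^{-1/3}\leq\frac1{2w^2},
\]
where $E_{i,t}$ depends only on $\alpha_i$ and is supported on non-injective
points.

Put $\lambda=1-1/(2w^2)$. Let $F$ be supported on non-injective points and
independent of $\alpha_i$. Then $T_i^SF$ is also supported on non-injective
points, and the triangle inequality gives $\Ex\|T_i^SF\|_1\leq\lambda\,\Ex\|F\|_1$.
Applying this $r$ times proves the first statement. For injective $t$ we have
$\nu=0$, so
\[
M^S\delta_t-\delta_t=\sum_{i=1}^rT_r^S\cdots T_{i+1}^S\,E_{i,t}.
\]
The expected norm of this sum is at most
$\frac12N^{-1/3}/(1-\lambda)=w^2N^{-1/3}$.
\end{proof}

\begin{theorem}\label{t:sa}
Let $w\geq2$ and $L\geq n$ be integers, and let $G\subseteq Y^m$ be a $w$-CNF set.
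If there is a unary Sherali--Adams refutation of width $w$ and length at most
$2^L$ on $G$, then
\[
\Pr[G]=O\!\left(\frac{w^3L^3H_m}{N^{1/3}}\right),
\]
with an absolute implied constant.
\end{theorem}

\begin{proof}
We may assume that $N^{1/3}\geq32w^2L$, since otherwise the bound is trivial. Move
the collision terms on the left side of the refutation to the right side, and
regard the summand $1$ as the empty term. We obtain injective terms
$t_1,\dots,t_a$ and collision terms $s_1,\dots,s_b$, with $a+b\leq2^L$, such that
\begin{equation}\label{e:sa}
J:=\sum_{i=1}^a[t_i]\quad\text{agrees on $G$ with}\quad\sum_{j=1}^b\pm[s_j].
\end{equation}
Moreover $1\leq J(h)\leq2^L$ for all $h$.

\medskip\noindent\emph{Bounding $J$.}
There is a $\theta\in\{1,2,4,\dots,2^L\}$ such that the set
$E=\{h\in G:\theta/2<J(h)\leq\theta\}$ has measure at least $\Pr[G]/(L+1)$. We
remove the points where $J$ is much larger than $\theta$, using Sipser's hashing
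argument \cite{si83}. Put $\ell=L+1$, and let
$\varphi_1,\dots,\varphi_\ell:[a]\to[2\theta]$ be independent random functions.
Call a tuple $(i,i_1,\dots,i_\ell)$ \emph{crowded} iff $i_k\neq i$ and
$\varphi_k(i_k)=\varphi_k(i)$ for every $k$. Let $G'$ be the set of $h\in G$ for
which no crowded tuple has $t_i\cup t_{i_1}\cup\dots\cup t_{i_\ell}\subseteq h$.
This is an $(L+2)w$-CNF set.

Say that $i$ is \emph{active} at $h$ iff $t_i\subseteq h$. If $h\in G'$, then for
every active $i$ there is a $k$ such that no other active index has the value
$\varphi_k(i)$ under $\varphi_k$. The pair $(k,\varphi_k(i))$ then determines $i$.
Hence
\begin{equation}\label{e:cap}
J(h)\leq2\theta\ell\qquad\text{for all }h\in G'.
\end{equation}
A fixed $h\in E$ has at most $\theta$ active indices, so it lies outside $G'$ with
probability at most $\theta2^{-\ell}\leq1/2$. We fix the functions $\varphi_k$ so
that
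\begin{equation}\label{e:mass}
\Pr[E\cap G']\geq\frac{\Pr[G]}{2(L+1)} .
\end{equation}

\medskip\noindent\emph{The code.}
Put $r=2w^2(L+n)\leq4w^2L$. For a term $t$ with domain $S$, let $\epsilon(t)$ be
$\|M^S\delta_t-\delta_t\|_1$ if $t$ is injective, and $\|M^S\delta_t\|_1$
otherwise. Consider the random variable
\[
X=\sum_{i=1}^a\epsilon(t_i)\Pr[\{h\in G':t_i\subseteq h\}]
+\sum_{j=1}^b\epsilon(s_j).
\]
By \eqref{e:cap}, the probabilities in the first sum add up to at most
$2\theta\ell$. Lemma \ref{l:op} gives
$\Ex X\leq2\theta\ell w^2N^{-1/3}+2^Le^{-(L+n)}$. We fix
$\alpha_1,\dots,\alpha_r$ so that
\begin{equation}\label{e:X}
X\leq2\theta\ell w^2N^{-1/3}+1/N .
\end{equation}
Let $C$ consist of the functions $Y\to\R$ that sum to zero on every coset of every
$\alpha_iU$ and every $\alpha_iU'$. There are at most $2rN/q$ such cosets. So
$d=\dim C=(1-\eta)N$, where $\eta\leq2r/q\leq16w^2L/N^{1/3}\leq1/2$.

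Let $\Pi$ be the matrix of the orthogonal projection of $\R^{Y^m}$ onto $K(G')$.
The code $C$ is invariant under translations of $Y$, so the projection onto $C$
has constant diagonal $d/N$. The projection onto $C^{\otimes m}$ therefore has
constant diagonal $(d/N)^m$. Since $K(G')\subseteq C^{\otimes m}$, this number
bounds the diagonal of $\Pi$. As $\Pi$ is positive semidefinite and the words of
$K(G')$ vanish outside $G'$, we get
\begin{equation}\label{e:proj}
|\Pi(h,h')|\leq(d/N)^m,\qquad\text{and}\qquad\Pi(h,h')=0\text{ if }h'\notin G'.
\end{equation}
Put $\mu(h)=\Pi(h,h)/d^m$. Then $0\leq\mu(h)\leq N^{-m}$, and $\mu$ is supported
on $G'$. Its total mass is $\kappa(G')$. By theorem \ref{t:dim}, this is at least
$\Pr[G']-\xi$, where $\xi=\eta(L+2)wH_m$. So
$\mu(E\cap G')\geq\Pr[E\cap G']-\xi$, and therefore
\begin{equation}\label{e:low}
\sum_h\mu(h)J(h)\geq\frac\theta2\big(\Pr[E\cap G']-\xi\big).
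\end{equation}

\medskip\noindent\emph{The functional.}
Let $c$ range over an orthonormal basis of $K(G')$. For $f:Y^m\to\R$ define
\[
\Lambda(f)=d^{-m}\sum_c\big\langle c,\,M^{[m]}(fc)\big\rangle .
\]
This is linear in $f$ and depends only on the restriction of $f$ to $G'$. By
\eqref{e:sa}, $\Lambda(J)=\sum_j\pm\Lambda([s_j])$.

Let $T_i^S$ and $M^S$ also act on functions on $Y^m$, by leaving the coordinates
outside $S$ fixed. Suppose that $F$ is in $C$ along every $x\notin S$. Then a pair
that is not contained in $S$ contributes nothing to $T_i^{[m]}F$, because its sum
over $u$ or over $u'$ is the sum of a word of $C$ over a coset. So
$T_i^{[m]}F=T_i^SF$, and this function is again in $C$ along every $x\notin S$.
For a term $t$ with domain $S$ it follows that $M^{[m]}([t]c)=M^S([t]c)$. Since
$\Pi(h,h')=\sum_cc(h)c(h')$, we obtain
\[
\Lambda([t])=d^{-m}\sum_{h'\supseteq t}\ \sum_h\Pi(h,h')\,M^S(h,h').
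\]
For $h'\supseteq t$, the column $M^S(\cdot,h')$ is a copy of $M^S\delta_t$, placed
on the points that agree with $h'$ outside $S$. Hence \eqref{e:proj} gives
\[
\Big|\Lambda([t_i])-\sum_{h\supseteq t_i}\mu(h)\Big|
\leq\epsilon(t_i)\Pr[\{h\in G':t_i\subseteq h\}],
\qquad|\Lambda([s_j])|\leq\epsilon(s_j).
\]
Adding these inequalities yields $\sum_h\mu(h)J(h)\leq X$. Together with
\eqref{e:mass}, \eqref{e:X}, \eqref{e:low} and $\theta\geq1$, this shows that
\[
\Pr[G]\leq2(L+1)\big(\xi+4\ell w^2N^{-1/3}+2/N\big).
\]
The theorem follows, because $\xi=O(w^3L^2H_m/N^{1/3})$.
\end{proof}

\section{Random relativized worlds}\label{s:oracle}
We now turn a reduction into a refutation on a CNF set that contains all the
functions on which the reduction succeeds. The translations of single calls are
the usual ones \cite{bceip98,bkt14,gh24}, and the treatment of failures as extra
axioms follows \cite{bkt14,fl26}. We give the details because our reductions are
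adaptive.

\begin{theorem}\label{t:main}
Let a reduction have cost $w\geq1$, and let $h\in Y^m$ be uniformly random.
\begin{enumerate}
\item Fix a prime $p$. If every call is of type $\pls$ or $\ppa_p$, then the
reduction succeeds on $h$ with probability $O(p^3w^3H_m/N^{1/3})$.
\item If every call is of type $\ppads$, then the reduction succeeds on $h$ with
probability $O(w^6n^3H_m/N^{1/3})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Modify the reduction so that each call includes running the verification tree of
the returned solution, and so that the two output pigeons are queried at the end.
Put $b=\max(3,p)$ in the first case and $b=3$ in the second, and put $w'=bw+2$.
Every run now reads at most $w'$ values of $h$.

A \emph{state} is an initial segment of a run that ends between two steps or at
the end of the run. Its \emph{term} $\rho$ records the values of $h$ read so far.
All returned solutions have been verified, so the state can be reached on every
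$h\supseteq\rho$. If its next step is a call of cost $a$, then $|\rho|+ba\leq w'$.
The states form a finite tree, whose root has the empty term.

Let $B$ be the set of injective terms of final states, and let $G$ be the $w'$-CNF
set defined by $B$. If $h\notin G$, then some run on $h$ ends without having seen
a collision, so its output is wrong. It is therefore enough to bound $\Pr[G]$.

\medskip\noindent(1) We work over $\F_p$. We show, by induction from the final
states to the root, that $[\rho]$ has a derivation of width $w'$ on $G$ for the
term $\rho$ of every state. At the root this is a refutation, and theorem
\ref{t:pc} gives the bound.
\begin{itemize}
\item At a final state, either $\rho$ is a collision term or $[\rho]$ is zero on
$G$.
\item If the next step queries $x$, then $[\rho]=\sum_y[\rho\cup\{x\mapsto y\}]$.
Each nonzero summand comes from a successor state.
\item Suppose that the next step is a call of type $\ppa_p$. The matched vertices
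split into sets of size $p$, so the number of solutions is congruent to $|V|$
modulo $p$. Hence $|V|\cdot[\rho]=\sum_v\sum_t[\rho\cup t]$, where $t$ ranges over
the accepting leaves of the verification tree of $v$. Each nonzero summand comes
from a successor state, and $|V|$ is invertible in $\F_p$.
\item Suppose that the next step is a call of type $\pls$. We derive
$[\rho\cup t]$ for every leaf $t$ of every $T_v$, by downward induction on the
integer $\pi$ that $t$ outputs. Let $v'$ be the vertex that $t$ outputs. We have
$[\rho\cup t]=\sum_{t'}[\rho\cup t\cup t']$, where $t'$ ranges over the leaves of
$T_{v'}$. Consider a nonzero summand. If $t'$ outputs an integer at most $\pi$,
then $t\cup t'$ verifies that $v$ is a solution, and the summand comes from a
successor state. Otherwise $[\rho\cup t']$ has already been derived, and we
multiply it by the indicators of the pairs in $t$, one at a time. Finally, summing
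$[\rho\cup t]$ over the leaves of any one tree gives $[\rho]$.
\end{itemize}

\medskip\noindent(2) In the graph of an instance of type $\ppads$, all in-degrees
and out-degrees are at most one. So there are as many sinks as sources, and
\[
1+\sum_{v\neq v_0}[v\text{ is a source}]
=[v_0\text{ is not a source}]+\sum_{v}[v\text{ is a sink}].
\]
If the instance has cost $a$, each bracket is a sum of at most $N^{3a}$ leaves of
a verification tree. The leaves on the right side verify solutions. Multiplying by
$[\rho]$, where $\rho$ is the term of the state that makes the call, gives an
identity of the form
\[
[\rho]+(\text{a sum of terms})=(\text{a sum of terms of successor states}).
\]
The two sums have at most $2\cdot2^aN^{3a}\leq2^{5an}$ summands together, each of
size at most $w'$. A query gives an identity of the same form with $a=1$.

Starting at the root, substitute these identities for the terms on the right side
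until only final states remain there. Then drop the members of $B$ from the right
side, since they vanish on $G$. The costs along each run add up to at most $w+2$.
So the result is a unary Sherali--Adams refutation on $G$ of width $w'$ and length
at most $2^{5n(w+3)}$. Theorem \ref{t:sa} with $L=5n(w+3)$ gives the bound.
\end{proof}

For $m=2N$, both bounds are $2^{-\Omega(n)}$ as long as $w\leq2^{n/20}$. They are
tight up to polynomial changes in the cost, since $O(\sqrt N)$ queries find a
collision with constant probability without any calls.

Theorem \ref{t:main} also applies to a randomized reduction, meaning a
distribution over reductions of cost $w$. By averaging, there is an $h$ on which
it succeeds with at most the stated probability. In this model, as in theorem
\ref{t:fl}, the returned solutions may depend on the coins of the reduction. We do
not treat reductions whose coins are hidden from the solver, and that question of
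\cite{fl26} remains open.

The next corollary collects the consequences for a random oracle. The relativized
classes are defined by their complete problems, with instances given by circuits
that have oracle gates. The case of $\pls$ strengthens the first half of theorem
\ref{t:fl}, and the other cases are new.

\begin{corollary}
Consider the following two families of classes:
\begin{enumerate}
\item $\mathcal A=\{\pwpp,\ppp\}$,
\item $\mathcal B=\{\ppad,\ppads,\pls\}\cup\{\ppa_p:p\text{ prime}\}$.
\end{enumerate}
With probability $1$ over a random oracle $O$, for every $\mathsf C\in\mathcal A$
and every $\mathsf D\in\mathcal B$, some problem in $\mathsf C^O$ has no
polynomial time Turing reduction, relative to $O$, to a problem in $\mathsf D^O$.
In particular $\mathsf C^O\not\subseteq\mathsf D^O$.
\end{corollary}

\begin{proof}
Read functions $h_n:\{0,1\}^{n+1}\to\{0,1\}^n$ from disjoint parts of $O$. The
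problem of finding a collision of $h_n$ on input $1^n$ belongs to
$\pwpp^O\subseteq\ppp^O$. By figure \ref{fig}, it is enough to consider reductions
to the complete problems of $\ppads^O$, $\pls^O$ and $\ppa_p^O$.

Fix such a reduction with a polynomial time bound. Once the part of $O$ outside
$h_n$ is fixed, its computation on $1^n$ is a reduction in the sense of definition
\ref{d:red}, of cost $n^{O(1)}$ and with $m=2N$. By theorem \ref{t:main}, it is
correct on $1^n$ with probability at most $n^{O(1)}2^{-n/3}$. These probabilities
have a finite sum. By the Borel--Cantelli lemma, with probability $1$ the
reduction is correct for only finitely many $n$. There are countably many
reductions, so with probability $1$ this holds for all of them at once.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abrw02} M.~Alekhnovich, E.~Ben-Sasson, A.~Razborov and A.~Wigderson.
Space complexity in propositional calculus. \emph{SIAM J. Comput.} 31, 2002.

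\bibitem{aks12} A.~Ambainis, J.~Kempe and O.~Sattath. A quantum Lov\'asz local
lemma. \emph{J. ACM} 59, 2012.

\bibitem{bceip98} P.~Beame, S.~Cook, J.~Edmonds, R.~Impagliazzo and T.~Pitassi.
The relative complexity of NP search problems. \emph{J. Comput. System Sci.} 57,
1998.

\bibitem{bkt14} S.~Buss, L.~Ko{\l}odziejczyk and N.~Thapen. Fragments of
approximate counting. \emph{J. Symb. Log.} 79, 2014.

\bibitem{cei96} M.~Clegg, J.~Edmonds and R.~Impagliazzo. Using the Groebner basis
algorithm to find proofs of unsatisfiability. \emph{STOC}, 1996.

\bibitem{dmr09} S.~Dantchev, B.~Martin and M.~Rhodes. Tight rank lower bounds for
the Sherali--Adams proof system. \emph{Theoret. Comput. Sci.} 410, 2009.

\bibitem{fl26} N.~Fleming, M.~G\"o\"os, Z.~Guan, O.~Korten, D.~Mitropolsky,
T.~Pitassi, A.~Riazanov, D.~Sokolov, T.~Yang and W.~Yuan. TFNP in the random
oracle model. arXiv:2611.05308, 2026.

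\bibitem{gh24} M.~G\"o\"os, A.~Hollender, S.~Jain, G.~Maystre, W.~Pires,
R.~Robere and R.~Tao. Separations in proof complexity and TFNP. \emph{J. ACM} 71,
2024.

\bibitem{gksz20} M.~G\"o\"os, P.~Kamath, K.~Sotiraki and M.~Zampetakis. On the
complexity of modulo-$q$ arguments and the Chevalley--Warning theorem.
\emph{CCC}, 2020.

\bibitem{ikos04} Y.~Ishai, E.~Kushilevitz, R.~Ostrovsky and A.~Sahai. Batch codes
and their applications. \emph{STOC}, 2004.

\bibitem{je16} E.~Je\v{r}\'abek. Integer factoring and modular square roots.
\emph{J. Comput. System Sci.} 82, 2016.

\bibitem{jpy88} D.~Johnson, C.~Papadimitriou and M.~Yannakakis. How easy is local
search? \emph{J. Comput. System Sci.} 37, 1988.

\bibitem{ki26} F.~Kiselev. Randomized separations in black-box TFNP.
arXiv:2606.04697, 2026.

\bibitem{pa94} C.~Papadimitriou. On the complexity of the parity argument and
other inefficient proofs of existence. \emph{J. Comput. System Sci.} 48, 1994.

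\bibitem{pt19} P.~Pudl\'ak and N.~Thapen. Random resolution refutations.
\emph{Comput. Complexity} 28, 2019.

\bibitem{rsdg16} A.~S.~Rawat, Z.~Song, A.~Dimakis and A.~G\'al. Batch codes
through dense graphs without short cycles. \emph{IEEE Trans. Inform. Theory} 62,
2016.

\bibitem{ra87} A.~Razborov. Lower bounds on the size of bounded depth circuits
over a complete basis with logical addition. \emph{Mat. Zametki} 41, 1987.

\bibitem{ra98} A.~Razborov. Lower bounds for the polynomial calculus.
\emph{Comput. Complexity} 7, 1998.

\bibitem{si83} M.~Sipser. A complexity theoretic approach to randomness.
\emph{STOC}, 1983.

\bibitem{zi94} G.~Ziegler. Shellability of chessboard complexes.
\emph{Israel J. Math.} 87, 1994.

\end{thebibliography}
\end{document}
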